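\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Elliptic Calabi--Yau threefolds in every characteristic]
{Elliptic and quasi-elliptic Calabi--Yau threefolds \\
with a rational section are birationally bounded \\
in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau threefold over an algebraically closed field
which is birational to a genus one fibration with a section.
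We prove that $X$ is birational to a hypersurface given by a global
Weierstrass equation over the projective plane, a Hirzebruch surface
$\mathbf F_n$ with $n\leq 12$, or an Enriques surface.
The characteristic is arbitrary, and the wildly ramified and
quasi-elliptic fibrations of characteristics $2$ and $3$ are included.
It follows that these threefolds are birationally bounded over
$\mathbf Z$, and that the Betti numbers of the smooth ones are bounded
by an absolute constant.
For fibrations with a rational section, this extends Gross's finiteness
theorem \cite{Gross94} to all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and $p\geq 0$
denotes its characteristic.
For every $m\geq 1$, the equations
\begin{eqnarray*}
&&y^2+u^my=x^3+u \qquad (p=2),\\
&&y^2=x^3+u^mx+u \qquad (p=3)
\end{eqnarray*}
define smooth threefolds which are elliptically fibered over the
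$(u,v)$-plane.
Their discriminants vanish along $u=0$ to order $4m$ and $3m$
respectively.
If the term containing $u^m$ is dropped, the threefolds stay smooth
but all fibers become cuspidal.
Neither phenomenon occurs over $\mathbf C$.
There Kodaira's canonical bundle formula makes the base of an elliptic
Calabi--Yau threefold into a log terminal Calabi--Yau pair
\cite{Grassi91}, and this is the starting point of the following
theorem.

\begin{theorem}[Gross, \cite{Gross94}]
Up to birational equivalence, the complex Calabi--Yau threefolds which
have a genus one fibration over a rational surface belong to finitely
many algebraic families.
\end{theorem}

When there is a section, one may take these families to be the
Weierstrass models over $\mathbf P^2$ and over the Hirzebruch surfaces
$\mathbf F_n$ with $n\leq 12$ (see also \cite{MorrisonVafa96}).
Filipazzi, Hacon and Svaldi \cite{FHS21} improved birational boundedness
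to boundedness.
Birkar, Di Cerbo and Svaldi \cite{BDS24} treated fibrations with a
rational section in higher dimensions, and K.~Xu \cite{Xu26} recently
bounded the Hodge numbers of all smooth complex Calabi--Yau threefolds.
These are all results in characteristic zero.

We ask whether finiteness persists for $p>0$.
It cannot be deduced by lifting the threefolds, since there are
quasi-elliptic Calabi--Yau threefolds in characteristics $2$ and $3$
which do not lift to characteristic zero \cite{HIS07}, \cite{HIS08}.
In these characteristics the usual argument meets two obstacles.
First, as the examples above show, the discriminant does not give a log
terminal pair on the base, so it no longer controls the singularities
of the base.
Secondly, one cannot complete both the square and the cube, so local
Weierstrass equations have no canonical form in which to glue.

We answer the question for fibrations with a rational section.
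{\bf Theorem~\ref{main}} says that in every characteristic such a
threefold is birational to a hypersurface
\begin{equation}\label{weierstrass}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
with $a_i\in H^0(B,-iK_B)$, where $B$ is one of the surfaces in
Table~\ref{tab:bases}.
The fibration may be given by a rational map, and the threefold may have
canonical singularities.
We know of no earlier proof in positive characteristic.
Unlike Gross, we do not treat fibrations without a rational section.

\begin{table}[h]
\caption{The bases and the coefficients, for any $p\geq 0$.}
\label{tab:bases}
\begin{center}
{\footnotesize
\begin{tabular}{l|l}
\hline
Base $B$ & Coefficients $a_i$ \\
\hline
$\mathbf P^2$ & polynomials in $u,v$ of degree at most $3i$ \\
\hline
$\mathbf F_n$, $0\leq n\leq 12$ &
combinations of the $u^av^b$ with $a\geq 0$, $0\leq b\leq 2i$,
$a+nb\leq (n+2)i$ \\
\hline
Enriques, $K_B\not\sim 0$ &
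$a_1=a_3=0$ and $a_{2j}\in k\sigma^j$, where $\sigma$ trivializes
$-2K_B$ \\
\hline
\end{tabular}
}
\end{center}
\end{table}

We get around the first obstacle by applying Riemann--Roch to the direct
image of the canonical sheaf, which produces a smooth base directly.
For the second we show that the leading terms of a gluing obstruction
would define a nontrivial translation of the cusp $y^2=x^3$.
No minimal model program for threefolds is needed.

The theorem has the following consequences.

\textbf{Corollary~\ref{bounded}}
{\it There is a projective morphism $\mathcal W\to T$, with $T$ of
finite type over $\mathbf Z$, such that every Calabi--Yau threefold with
a genus one fibration and a rational section is birational to a
geometric fiber of $\mathcal W\to T$.}

\textbf{Proposition~\ref{betti}}
{\it There is a constant $N$, independent of $k$, such that the Picard
number and the Betti numbers of every smooth Calabi--Yau threefold with
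a genus one fibration and a rational section are at most $N$.}

\section{Preliminaries}

Projective threefolds have projective resolutions in all
characteristics; for $p>0$ this is due to Cossart and Piltant
\cite{CossartPiltant08}, \cite{CossartPiltant09}.
The groups $H^i(\mathcal O)$ are birational invariants of smooth
projective varieties \cite{CR11}.

\begin{definition}
A \emph{Calabi--Yau threefold} is a normal projective threefold $X$ over
$k$ with the following properties.
\begin{enumerate}
\item [i)] The sheaf $\omega_X$ is generated by a $3$-form $\theta$,
and $X$ has canonical singularities.
\item [ii)] $H^1(\tilde X,\mathcal O_{\tilde X})=
H^2(\tilde X,\mathcal O_{\tilde X})=0$ for a resolution
$\tilde X\to X$.
\end{enumerate}
\end{definition}

For smooth $X$ this is the usual definition.
By i), the form $\theta$ is regular on a resolution, and hence on every
smooth variety birational to $X$.

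\begin{definition}\label{fibration}
A \emph{genus one fibration with a rational section} on $X$ is a
subfield $k\subset K\subset k(X)$ such that $k(X)$ is the function field
of a regular projective curve $C$ of arithmetic genus one over $K$,
together with a point $o\in C(K)$.
It is \emph{elliptic} if $C$ is smooth over $K$, and
\emph{quasi-elliptic} otherwise.
\end{definition}

A morphism $f:X\to S$ onto a normal surface with
$f_*\mathcal O_X=\mathcal O_S$ and a rational section gives such a
structure, by adjunction.

We recall some formulas from \cite{Deligne75}.
The point $o$ is smooth, and $(C,o)$ has \emph{Weierstrass coordinates}
$x,y$, which satisfy (\ref{weierstrass}) with $a_i\in K$.
Their \emph{differential}
$$
\eta=\frac{dx}{2y+a_1x+a_3}=\frac{dy}{3x^2+2a_2x+a_4-a_1y}
$$
generates $\omega_{C/K}$.
For $h\in K^*$, the coordinates $x/h^2$, $y/h^3$ have differential
$h\eta$ and coefficients $a_i/h^i$.
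Two systems of coordinates with the same differential are related by
$$
x=x'+r,\qquad y=y'+sx'+t\qquad (r,s,t\in K).
$$
These changes preserve the discriminant and compose by the rule
\begin{equation}\label{group}
(r,s,t)(r',s',t')=(r+r',\,s+s',\,t+t'+sr').
\end{equation}
Their effect on the coefficients is
\begin{equation}\label{change}
a_i'-a_i=P_i(r,s,t)+Q_i,
\end{equation}
where
$$
\begin{array}{ll}
P_1=2s, & Q_1=0,\\
P_2=3r-s^2, & Q_2=-sa_1,\\
P_3=2t, & Q_3=ra_1,\\
P_4=3r^2-2st, \qquad & Q_4=-sa_3+2ra_2-(t+rs)a_1,\\
P_6=r^3-t^2, & Q_6=ra_4+r^2a_2-ta_3-rta_1.
\end{array}
$$
We give $s,r,t,a_i,a_i'$ the weights $1,2,3,i,i$.
Then $P_i$ and $Q_i$ have weight $i$, and every term of $Q_i$ is
divisible by some $a_j$ with $j<i$.
In an integral domain over $k$ we have
\begin{equation}\label{nozero}
P_i(r,s,t)=0\ \text{ for all } i \quad\Longrightarrow\quad r=s=t=0.
\end{equation}
Indeed, use $P_1,P_3,P_6$ if $p\neq 2$, and $P_4,P_2,P_6$ if $p=2$.

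The next statement is well known for elliptic curves
\cite[\S 9.4]{Liu02}.
We give a proof because we also need it for quasi-elliptic curves over
imperfect residue fields.

\begin{proposition}\label{dvr}
Let $R$ be a discrete valuation ring, essentially of finite type over
$k$, with fraction field $K$.
Let $\mathcal C$ be a regular projective model of $C$ over $R$, and let
$\eta$ generate the $R$-module $H^0(\mathcal C,\omega_{\mathcal C/R})$.
Then there are Weierstrass coordinates with differential $\eta$ and with
all $a_i\in R$.
\end{proposition}

\begin{proof}
We use the theory of regular fibered surfaces in
\cite[\S\S 9.1, 9.3]{Liu02}.
Contracting an exceptional curve of the first kind does not change
$H^0(\omega_{\mathcal C/R})$, so we may assume that $\mathcal C$ is
relatively minimal.
Let $F$ be the closed fiber and $\kappa$ the residue field.
The closure $\Sigma$ of $o$ is a section lying in the smooth locus, so
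it meets a component $\Gamma$ of $F$ of multiplicity one.
The divisor of $\eta$ is vertical and has nonnegative degree on each
component of $F$.
By Zariski's lemma it is a rational multiple of $F$, and the coefficient
of $\Gamma$ shows that the multiple is an integer.
Since $\eta$ generates $H^0(\omega_{\mathcal C/R})$, this integer is
zero.
Thus $\eta$ trivializes $\omega_{\mathcal C/R}$.

Next we show $H^0(F,\mathcal O_F)=\kappa$ by the usual connectedness
argument.
If $\Gamma\leq D<F$, then $D$ is not proportional to $F$, so
$D\cdot(F-D)=-D^2>0$.
Hence some component $\Gamma'\leq F-D$ has $D\cdot\Gamma'>0$, and then
$H^0(\mathcal O_{D+\Gamma'})\to H^0(\mathcal O_D)$ is injective.
By induction $H^0(\mathcal O_F)$ embeds in $H^0(\mathcal O_\Gamma)$,
which is $\kappa$ because $\Gamma$ has a $\kappa$-point.

It follows that $H^0(F,\mathcal O_F(-j\Sigma))=0$ for $j\geq 1$.
Duality on $F$ and Nakayama's lemma give
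$H^1(\mathcal C,\mathcal O(j\Sigma))=0$ for $j\geq 1$.
Let $z$ be a local equation of $\Sigma$.
We can therefore choose $x\in H^0(\mathcal O(2\Sigma))$ and
$y\in H^0(\mathcal O(3\Sigma))$ with $z^2x=1$ and $z^3y=-1$ on $\Sigma$.
As $H^0(\mathcal O(\Sigma))=R$, the elements $1,x,y,x^2,xy$ form an
$R$-basis of $H^0(\mathcal O(5\Sigma))$.
This module contains $y^2-x^3$, which gives an equation with $a_i\in R$.
Its differential agrees with $d(-x/y)$ along $\Sigma$, so it generates
$\omega_{\mathcal C/R}$ there and is a unit multiple of $\eta$.
We finish by rescaling with this unit.
\end{proof}

To glue equations we use the following lemma.
Let $\varphi$ and $\psi$ be linear forms on $\mathbf Z^3$.
When a monomial $u^av^b$ occurs in an element of weight $i$, we evaluate
$\varphi$ and $\psi$ on it at the vector $(i,a,b)$.

\begin{lemma}\label{gap}
Suppose that $a_i,a_i'\in k[[u,v]][1/uv]$ and
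$r,s,t\in k[u^{\pm1},v^{\pm1}]$ satisfy {\rm (\ref{change})} and the
following conditions.
\begin{itemize}
\item [i)] Every monomial of every $a_i$ has $\varphi\geq 0$.
\item [ii)] Every monomial of every $a_i'$ has $\psi\geq 0$.
\item [iii)] Every monomial of $r$, $s$ and $t$ has $\varphi<0$ and
$\psi<0$.
\end{itemize}
Then $r=s=t=0$.
\end{lemma}

\begin{proof}
Suppose not.
Put $\delta=\varphi+\psi$, and let $\mu<0$ be the least value of
$\delta/(\text{weight})$ among the monomials of $r,s,t$.
Let $\bar r,\bar s,\bar t$ be the parts of $r,s,t$ where this value is
attained.
They are not all zero.

We prove by induction on $i$ that all monomials of $a_i$ and $a_i'$ have
$\delta>i\mu$, and that $P_i(\bar r,\bar s,\bar t)=0$.
By the induction hypothesis all monomials of $Q_i$ have $\delta>i\mu$.
Write $\bar a_i$ and $\bar a_i'$ for the parts of $a_i$ and $a_i'$ with
$\delta\leq i\mu$.
Then (\ref{change}) gives
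$$
\bar a_i'-\bar a_i=P_i(\bar r,\bar s,\bar t).
$$
Since $i\mu<0$, the monomials of $\bar a_i'$ have $\varphi<0\leq\psi$,
and those of $\bar a_i$ have $\psi<0\leq\varphi$.
Those on the right have $\varphi<0$ and $\psi<0$.
No two of the three terms share a monomial, so all three vanish.
This completes the induction, and the conclusion contradicts
(\ref{nozero}).
\end{proof}

Now let $B$ be a smooth projective surface with function field $K$.
Fix a generator $\eta$ of $\omega_{C/K}$ and an invertible subsheaf $L$
of the constant sheaf $K$.
We call Weierstrass coordinates \emph{integral} on an open set $U$ if
their differential is $\eta$ and $a_i\in H^0(U,L^i)$ for all $i$.
Let $G$ be the sheaf of triples $(r,s,t)\in L^2\times L\times L^3$ with
the group law (\ref{group}).

\begin{proposition}\label{gluing}
Assume that integral coordinates exist at the generic point of every
prime divisor of $B$.
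\begin{itemize}
\item [i)] Integral coordinates exist near every point of $B$, and they
form a $G$-torsor in the Zariski topology.
\item [ii)] If $H^1(B,L^i)=0$ for $i=1,2,3$, there are integral
coordinates on all of $B$.
\item [iii)] The same is true if $B=\mathbf F_n$ for some $n\geq 0$ and
$L\cong\omega_B^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $(\eta,L)$ by $(h\eta,h^{-1}L)$ only rescales the coordinates.
So we are free to choose the embedding of $L$ in $K$.

Consider two systems which are integral at the generic point of a prime
divisor $D$, where we may assume $L=\mathcal O_B$.
Let $(r,s,t)$ relate them, and suppose that
$$
\mu=\min\{\ord_Ds,\ \tfrac12\ord_Dr,\ \tfrac13\ord_Dt\}<0 .
$$
By (\ref{change}) we have $\ord_DP_i(r,s,t)>i\mu$ for all $i$.
The classes of $s,r,t$ in degrees $\mu,2\mu,3\mu$ of the graded domain
associated with $\ord_D$ then violate (\ref{nozero}).
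Hence $\mu\geq 0$.
Since $B$ is normal, two systems integral on an open set differ by a
section of $G$.
Thus integral coordinates form a $G$-torsor on the open set where they
exist locally, and this set contains all points of codimension at most
one.
There is a central extension
\begin{equation}\label{extension}
0\to L^3\to G\to L^2\oplus L\to 0 ,
\end{equation}
so a $G$-torsor is trivial on any scheme on which $H^1(L^i)=0$ for
$i=1,2,3$.

i) Let $R$ be the local ring of a closed point, with regular parameters
$u,v$, and assume $L=\mathcal O_B$ at this point.
The affine schemes $\Spec R_v$ and $\Spec R_u$ carry integral
coordinates, with coefficients $a_i$ and $a_i'$ respectively.
They are related by some $(r,s,t)\in G(R_{uv})$.
We have
$$
R_{uv}=R_v+R_u+\sum_{a,b<0}k\,u^av^b .
$$
By changing the two systems we first arrange that $r$ and $s$ lie in the
last summand.
Using the central subgroup in (\ref{extension}), we then do the same for
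$t$.
Lemma~\ref{gap} with $\varphi=a$ and $\psi=b$ gives $r=s=t=0$.
Hence $a_i=a_i'\in R_u\cap R_v=R$.

ii) This follows from i) and (\ref{extension}).

iii) View $\mathbf F_n$ as the toric surface with rays $(1,0)$, $(0,1)$,
$(-1,n)$, $(0,-1)$, and take for $L$ the sheaf of the toric boundary.
The ruling gives a cover by two open sets
$U,U'\cong\mathbf A^1\times\mathbf P^1$, obtained by removing the fibers
of $(-1,n)$ and of $(1,0)$ respectively.
The space $H^0(U\cap U',L^i)$ is spanned by the $u^av^b$ with
$|b|\leq i$.
Such a monomial extends to $U$ if and only if $\varphi\geq 0$, and to
$U'$ if and only if $\psi\geq 0$, where
\begin{equation}\label{toric}
\varphi=i+a,\qquad \psi=i-a+nb .
\end{equation}
Since $L$ has degree $2$ on the fibers, $H^1(L^i)$ vanishes on $U$ and
on $U'$ for $i>0$.
So both sets carry integral coordinates.
As in i), we may change them so that every monomial of the transition
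$(r,s,t)$ has $\varphi<0$ and $\psi<0$.
By Lemma~\ref{gap} the two systems then coincide.
\end{proof}

\section{Global equations}

We now prove the structure theorem.

\begin{theorem}\label{main}
Let $X$ be a Calabi--Yau threefold over an algebraically closed field of
any characteristic.
Let $(K,C,o)$ be a genus one fibration with a rational section on $X$.
Then there are a smooth projective surface $B$ with function field $K$
and sections $a_i\in H^0(B,-iK_B)$, $i=1,2,3,4,6$, with the following
properties.
\begin{itemize}
\item [i)] The family $W\to B$ of plane cubics defined by
{\rm (\ref{weierstrass})} has generic fiber $C$.
In particular $W$ is birational to $X$.
\item [ii)] $B$ is $\mathbf P^2$, a Hirzebruch surface $\mathbf F_n$
with $0\leq n\leq 12$, or an Enriques surface with $K_B\not\sim 0$.
\item [iii)] $W$ is a Calabi--Yau threefold.
\end{itemize}
\end{theorem}

\begin{proof}
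\emph{Step 1. An inequality on every model of the base.}
Let $Y$ be a smooth projective surface with function field $K$.
Choose a resolution $\tilde X\to X$ on which the fibration is a morphism
$g:\tilde X\to Y$.
Its generic fiber is $C$.
The point $o$ gives a morphism $Y'\to\tilde X$ from a smooth projective
surface such that $Y'\to Y$ is birational.
The isomorphism $H^j(Y,\mathcal O)\to H^j(Y',\mathcal O)$ factors
through $H^j(\tilde X,\mathcal O)$, so
\begin{equation}\label{pgq}
H^1(Y,\mathcal O_Y)=H^2(Y,\mathcal O_Y)=0,\qquad \chi(\mathcal O_Y)=1 .
\end{equation}

The sheaf $g_*\omega_{\tilde X}$ is torsion free of rank one and has the
global section $\theta$.
Its double dual is therefore $\mathcal O_Y(Z_Y)\cdot\theta$ for an
effective divisor $Z_Y$.
Let $D\subset Y$ be a prime divisor with local equation $\pi$.
The coefficient of $D$ in $Z_Y$ is the largest $j$ such that
$\pi^{-j}\theta$ is regular on $\tilde X$ over the generic point of $D$.
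All regular projective models of $C$ over $\mathcal O_{Y,D}$ have the
same regular canonical forms, so this coefficient depends only on the
valuation $\ord_D$.
In other words, the divisors $Z_Y$ are compatible with push-forward
under birational morphisms of smooth surfaces.

By the Leray spectral sequence and Serre duality,
$$
H^1(Y,g_*\omega_{\tilde X})\subset H^1(\tilde X,\omega_{\tilde X})
=H^2(\tilde X,\mathcal O_{\tilde X})^\vee=0 .
$$
The cokernel of $g_*\omega_{\tilde X}\to\mathcal O_Y(Z_Y)$ has finite
support, so $H^1(Y,\mathcal O_Y(Z_Y))=0$ as well.
Hence $\chi(\mathcal O_Y(Z_Y))\geq 1=\chi(\mathcal O_Y)$, and
Riemann--Roch gives
\begin{equation}\label{rr}
Z_Y^2\geq K_Y\cdot Z_Y .
\end{equation}

\emph{Step 2. A model with $Z_Y=0$.}
Only finitely many prime divisors of $X$ are sent to points by the
rational map from $X$ to $Y$.
The valuation of such a divisor restricts to a multiple of a divisorial
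valuation of $K$, by Abhyankar's inequality.
After finitely many point blow-ups of $Y$, we may therefore assume that
no prime divisor of $X$ is sent to a point.

For this $Y$, every component $E$ of $g^*Z_Y$ is exceptional over $X$.
If $g(E)$ is a point, this holds by the choice of $Y$.
If $g(E)$ is a component of $Z_Y$, then $\theta$ vanishes along $E$,
whereas it vanishes along no divisor of $X$.

We claim that the intersection form on the components of $Z_Y$ is
negative definite.
Otherwise some nonzero effective divisor supported on $Z_Y$ has
nonnegative square.
The positive part $P$ of its Zariski decomposition is nonzero, effective
and nef.
Then $g^*P$ is nonzero, effective, nef and exceptional over $X$.
This contradicts the negativity lemma.

Now contract $(-1)$-curves contained in the support of $Z_Y$, one after
another, until none is left.
Negative definiteness is preserved.
On the resulting smooth surface, again called $Y$, every component of
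$Z_Y$ has nonnegative canonical degree.
If $Z_Y\neq 0$, then $Z_Y^2<0\leq K_Y\cdot Z_Y$, contrary to (\ref{rr}).
Thus $Z_Y=0$.

\emph{Step 3. Local equations.}
Let $Y\to B$ be a birational morphism onto a smooth surface without
$(-1)$-curves.
Then $Z_B=0$.
Choose a nonzero rational $2$-form $\omega$ on $B$, define $\eta$ by
$\theta=\eta\wedge\omega$, and put $L=\mathcal O_B(-\dv\omega)$.

Let $D\subset B$ be a prime divisor with local equation $\pi$, and put
$m=\ord_D\omega$.
Since $Z_B=0$, the form $\pi^m\eta$ generates the module of relative
canonical forms of $\tilde X$ over $\mathcal O_{B,D}$.
Proposition~\ref{dvr} gives coordinates with differential $\pi^m\eta$
and coefficients in $\mathcal O_{B,D}$.
After rescaling they have differential $\eta$ and
$a_i\in\pi^{im}\mathcal O_{B,D}$, so they are integral at the generic
point of $D$.
Thus Proposition~\ref{gluing} applies to $(B,\eta,L)$.

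\emph{Step 4. Frobenius on a base of positive Kodaira dimension.}
In this step and the next we assume $\kappa(B)\geq 1$ and derive a
contradiction.
Then $H^0(B,L^i)=0$ for all $i>0$.
We claim that for $p>0$ and $m\geq 2$ the Frobenius map
\begin{equation}\label{frobenius}
H^1(B,L^m)\to H^1(B,L^{pm})
\end{equation}
is injective.
If $\kappa(B)=2$, the source is zero by Ekedahl's theorem
\cite{Ekedahl88} that $H^1(B,-mK_B)=0$ for $m\geq 2$ on a minimal
surface of general type.

If $\kappa(B)=1$, there is a genus one fibration $q:B\to\mathbf P^1$,
the base being rational by (\ref{pgq}).
Also $H^0(R^1q_*\mathcal O_B)=0$ by (\ref{pgq}), so there are no wild
fibers.
Let the multiple fibers lie over $c_1,\dots,c_e$ and have multiplicities
$m_1,\dots,m_e$, and let $c_0$ be any other point.
The canonical bundle formula \cite[Theorem~2]{BM77} reads
$$
K_B\sim q^*\Delta,\qquad
\Delta=-c_0+\sum_{j=1}^e\Bigl(1-\frac1{m_j}\Bigr)c_j .
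$$
Here $\deg\Delta>0$ and $2\deg\Delta\geq e-2$.

Put $d=\deg\lceil m\Delta\rceil\geq 1$.
Since $\lfloor(m+1)(1-1/m_j)\rfloor=\lceil m(1-1/m_j)\rceil$, the
divisor $\lfloor(m+1)\Delta\rfloor$ has degree $d-1$.
Riemann--Roch gives
$$
h^1(B,-mK_B)=h^0(B,(m+1)K_B)-1=d-1
=h^1(\mathbf P^1,\lfloor-m\Delta\rfloor).
$$
The pull-back $H^1(\mathbf P^1,\lfloor-i\Delta\rfloor)\to H^1(B,-iK_B)$
is injective for every $i$ by the Leray spectral sequence, and so it is
bijective for $i=m$.
It is thus enough to show that Frobenius
$H^1(\mathbf P^1,\lfloor-m\Delta\rfloor)\to
H^1(\mathbf P^1,\lfloor-pm\Delta\rfloor)$ is injective.

We argue as in \cite{Tango72}.
A class in the kernel is represented by a cocycle $h_{\alpha\beta}$ with
$h_{\alpha\beta}^p=w_\alpha-w_\beta$, where the $w_\alpha$ are local
sections of $\mathcal O(\lfloor-pm\Delta\rfloor)$.
The forms $dw_\alpha$ glue to a rational form $\xi$.
If $\xi=0$, the $p$-th roots of the $w_\alpha$ show that the class is
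zero.
If $\xi\neq 0$, then
$$
\dv\xi\geq pm\Delta-(c_1+\dots+c_e),
$$
because the coefficients of $pm\Delta$ away from $c_1,\dots,c_e$ are
multiples of $p$.
Taking degrees, we get $e-2\geq pm\deg\Delta>2\deg\Delta\geq e-2$, which
is absurd.
The claim is proved.

\emph{Step 5. The base has Kodaira dimension at most zero.}
The discriminant of $C$ is a global section of $L^{12}$, so it is zero.
Hence $C$ has a geometric singular point.
This point is not $K$-rational, since $C$ is regular.
It follows that $p=2$ or $p=3$.
By Proposition~\ref{gluing}~i) we can choose integral coordinates on the
members of an open cover of $B$, with transitions
$(r_{\alpha\beta},s_{\alpha\beta},t_{\alpha\beta})$.

Suppose $p=3$.
Completing the square, we may assume that $a_1=a_3=0$ in each chart, so
that $s_{\alpha\beta}=t_{\alpha\beta}=0$.
The singular point satisfies $y=0$ and $2a_2x+a_4=0$.
As it is not $K$-rational, $a_2=a_4=0$.
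Now (\ref{change}) says $a_6'-a_6=r^3$, so the class of
$r_{\alpha\beta}$ in $H^1(B,L^2)$ is killed by Frobenius.
By Step 4 it is zero, and we may assume $r_{\alpha\beta}=0$.
Then $a_6\in H^0(B,L^6)=0$, and the singular point is $(0,0)$.
This is a contradiction.

Suppose $p=2$.
The singular point satisfies $a_1x=a_3$ and $a_1y=x^2+a_4$.
As it is not $K$-rational, $a_1=a_3=0$ in every system of coordinates.
Then $a_4'-a_4=r^2$.
Step 4 with $m=2$ lets us assume $r_{\alpha\beta}=0$, and then
$a_4\in H^0(B,L^4)=0$.
By (\ref{group}) the $t_{\alpha\beta}$ now form a cocycle in $L^3$, and
$a_6'-a_6=t^2$.
Step 4 with $m=3$ lets us assume $t_{\alpha\beta}=0$, and then
$a_6\in H^0(B,L^6)=0$.
The equation is $y^2=x^3+a_2x^2$, whose singular point is $(0,0)$.
This is again a contradiction.

Therefore $\kappa(B)\leq 0$.
By (\ref{pgq}) and the classification of surfaces \cite{BM77}, the
surface $B$ is $\mathbf P^2$, some $\mathbf F_n$, or an Enriques surface
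with $K_B\not\sim 0$ and $2K_B\sim 0$.

\emph{Step 6. The global equation.}
For $\mathbf P^2$ all the groups $H^1(B,L^i)$ vanish.
The same holds in the Enriques case, by (\ref{pgq}) and Serre duality.
So Proposition~\ref{gluing}~ii) or iii) gives integral coordinates on
all of $B$, which proves i).

Let $B=\mathbf F_n$.
Take $\omega=du\wedge dv/uv$, so that $L$ is the sheaf of the toric
boundary.
By (\ref{toric}), every monomial $u^av^b$ of $a_i$ satisfies
$2i+nb=\varphi+\psi\geq 0$.
If $n\geq 13$, this forces $b\geq 0$, because $i\leq 6$.
Then all $a_i$ lie in $\mathcal O_{B,D}$, where $D$ is the negative
section, given by the ray $(0,1)$.
The resulting cubic over $\mathcal O_{B,D}$ is smooth at the generic
point of its closed fiber, and $\eta$ generates the relative canonical
sheaf there.
Since $\omega$ has a pole along $D$, the form $\theta=\eta\wedge\omega$
has a pole along this fiber.
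But $\theta$ is regular on every smooth variety birational to $X$.
Hence $n\leq 12$, which proves ii).

Finally, $W$ is a hypersurface in a $\mathbf P^2$-bundle over $B$.
Its generic fiber is regular and each fiber has at most one non-smooth
point, so $W$ is regular in codimension one.
It is therefore normal and Gorenstein.
If $\omega$ generates $\omega_B$ on an open set, then $\eta$ generates
$\omega_{W/B}$ over that set.
Thus $\theta$ generates $\omega_W$.
As $\theta$ is regular on a resolution, $W$ has canonical singularities,
and iii) follows.
\end{proof}

\begin{remarks}
i) In the Enriques case $H^0(B,-iK_B)$ is zero for odd $i$ and
one-dimensional for even $i$.
This gives the last row of Table~\ref{tab:bases}.
The other rows describe $H^0(B,-iK_B)$ on a standard affine chart.
In particular, if $K$ is a rational function field, then $X$ is
birational to a hypersurface (\ref{weierstrass}) in $\mathbf A^4$ with
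$a_i\in k[u,v]$ of total degree at most $14i$.

ii) If $p>0$ and $B$ is rational, then lifting the coefficients of the
monomials gives a flat lifting of $W$ to the ring of Witt vectors.
So $X$ always has a Calabi--Yau birational model which lifts, even when
$X$ itself does not.
\end{remarks}

\section{On boundedness}

The list in Theorem~\ref{main} does not depend on $p$, so the resulting
bounds are uniform in the characteristic.

\begin{corollary}\label{bounded}
There is a projective morphism $\mathcal W\to T$, with $T$ of finite
type over $\mathbf Z$, such that every Calabi--Yau threefold with a
genus one fibration and a rational section is birational to a geometric
fiber of $\mathcal W\to T$.
\end{corollary}

\begin{proof}
It suffices to show that the surfaces $B$ of Theorem~\ref{main} are
geometric fibers of one smooth projective family over a scheme of finite
type over $\mathbf Z$.
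Indeed, after stratifying the base of such a family, the spaces
$H^0(B,-iK_B)$ form vector bundles, and we take the universal
Weierstrass cubic over their direct sum.

Only the Enriques surfaces need an argument, and it is a standard one.
Their numerical divisor classes form the even unimodular lattice of
signature $(1,9)$ \cite[Theorem~2.5.1]{CD89}.
Fix a vector $h$ in this lattice with $h^2>0$ which is orthogonal to no
vector of square $-2$.
On a given surface $B$ we may assume that $h$ lies in the positive cone.
Consider its orbit under the reflections in the $(-2)$-curves, and let
$H$ be a member of least degree with respect to some ample divisor.
Then $H$ is nonnegative, hence positive, on every $(-2)$-curve.
All other curves have nonnegative square, so $H$ is positive on them by
the Hodge index theorem.
Thus $H$ is ample.
Reider's theorem holds for Enriques surfaces in every characteristic
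\cite{SB91}, so $K_B+4H$ is very ample.
Its Hilbert polynomial depends only on $h^2$, and the Hilbert scheme
over $\mathbf Z$ provides the family.
\end{proof}

For smooth threefolds, birational boundedness already bounds the
$\ell$-adic cohomology, where $\ell\neq p$.

\begin{proposition}\label{betti}
There is a constant $N$, independent of $k$, such that the Picard number
and the Betti numbers of every smooth Calabi--Yau threefold with a genus
one fibration and a rational section are at most $N$.
\end{proposition}

\begin{proof}
We first show that the integral three-dimensional geometric fibers of
$\mathcal W\to T$ have smooth projective models with bounded Betti
numbers.
By Noetherian induction it is enough to treat a dense open subset of an
integral $T$, and we may assume that the geometric generic fiber is an
integral threefold.
A resolution of this fiber is defined over a finite extension of the
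function field of $T$.
It spreads out to a family of resolutions over a finite cover of a dense
open subset of $T$, and the Betti numbers in this family are constant.

So let $X$ be a smooth Calabi--Yau threefold and let $X'$ be a smooth
projective threefold birational to it.
It remains to prove $b_j(X)\leq b_j(X')$.
The birational map from $X$ to $X'$ is a morphism on an open set $U$
whose complement has codimension at least two.
The form $\theta$ is regular on $X'$ and nowhere zero on $U$, so this
morphism is \'etale.
Being birational, it is an open immersion.

Let $\alpha:X''\to X$ and $\beta:X''\to X'$ be a common resolution.
For $c\in H^j(X,\mathbf Q_\ell)$, the classes $c$ and
$\beta_*\alpha^*c$ have the same restriction to $U$.
By purity, restriction from $X$ to $U$ is injective for $j\leq 3$.
Hence $\beta_*\alpha^*$ is injective for $j\leq 3$, and Poincar\'e
duality handles the other degrees.
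Finally, the Picard number is at most $b_2$.
\end{proof}

\begin{remark}
For a fibration without a rational section, one would have to bound both
the Jacobian and the torsors under it, including those with wild fibers.
The arguments above do not do this, and that case of Gross's theorem
remains open in characteristics $2$ and $3$ as far as we know.
\end{remark}

\end{document}
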